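\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\gp}[1]{\mathbf{#1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Cond}{\mathbf{C}}
\newcommand{\cond}{\mathfrak{a}}
\newcommand{\vo}{\mathfrak{o}}
\newcommand{\vp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fX}{\mathfrak{X}}
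\newcommand{\Mt}{\mathrm{M}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\title[A short proof of the uniform Weyl bound]{A short proof of the uniform Weyl bound for $L$-functions of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Weyl bound of Wu and Xi for spherical Hilbert newforms whose level is the square of a cube-free ideal, and we remove their restriction on supercuspidal components. A truncated torus period replaces the exact Motohashi formula, the degenerate terms are bounded by the supremum of the test function, and one sheaf of rank one replaces the theory of hypergeometric sheaves.
\end{abstract}

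\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Background}
Let $\bF$ be a number field with adele ring $\A$. By an automorphic representation of $\PGL_2(\A)$ we mean a cuspidal one, or the Eisenstein representation $\pi(\eta)$ attached to a unitary Hecke character $\eta$, whose $L$-function is $L(s,\eta)L(s,\eta^{-1})$. In terms of the analytic conductor, convexity gives $L(\frac12,\pi)\ll\Cond(\pi)^{1/4+\epsilon}$. The improvement
\begin{equation}\label{eq:Weyl}
L(\tfrac12,\pi)\ll_{\bF,\epsilon}\Cond(\pi)^{1/6+\epsilon},
\end{equation}
with all local components allowed to vary, is called a uniform Weyl bound. The cubic moment method of Conrey and Iwaniec \cite{CI00} has produced the exponent $1/6$ in the following settings.
\begin{itemize}
\item Over $\Q$, it was developed by Ivi\'c \cite{Iv01}, Young \cite{Yo17} and Petrow--Young \cite{PY20}. Hu, Petrow and Young \cite{HPY25} have now covered all cusp forms of odd square level.
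\item Over any number field, Nelson \cite{Ne19} treated quadratic twists and Hecke characters of cube-free conductor, in the finite conductor aspect.
\item Over totally real fields, Balkanova, Frolenkov and Wu \cite{BFW21} obtained uniformity at the real places. Wu and Xi \cite{WX23} extended their result to a family allowing depth-zero supercuspidal components.
\end{itemize}
These arguments pass from the cubic moment to a fourth moment of $\GL_1$ $L$-functions, as in Motohashi's formula \cite{Mo93}. Exact versions of that formula over number fields are due to Nelson \cite{Ne19}, Wu \cite{Wu22} and Yang \cite{Ya25}.

\subsection{Main result}
We give a new proof of the following theorem.

\begin{theorem}\label{Main}
Let $\bF$ be totally real, and let $\pi$ be an automorphic representation of $\PGL_2(\A)$. Suppose that
\begin{itemize}
\item $\pi_v$ has a non-zero $\mathrm{SO}_2(\R)$-fixed vector for each real place $v$;
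\item the conductor exponent $\cond(\pi_\vp)$ is $0$, $2$ or $4$ for each finite place $\vp$.
\end{itemize}
Then \eqref{eq:Weyl} holds for every $\epsilon>0$.
\end{theorem}

It is a special case of the next statement, in which $\Cond_j(\pi)$ is the product of $\Nr(\vp)^j$ over the places with $\cond(\pi_\vp)=j$.

\begin{theorem}\label{MainBis}
If the second hypothesis of Theorem \ref{Main} is relaxed to $\cond(\pi_\vp)\le4$, then
\[
L(\tfrac12,\pi)\ll_{\bF,\epsilon}\Cond_1(\pi)^{1/6}\Cond_3(\pi)^{1/18}\Cond(\pi)^{1/6+\epsilon}.
\]
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{WX23}, except that supercuspidal components of conductor exponent $4$ are excluded there. They need no extra work here. Over $\Q$ and for odd square-full level, they are also covered by \cite{HPY25}.
\end{remark}

\subsection{Structure of this paper}
Section \ref{sec:prelim} lists the standard facts about $\GL_2$ that we use, and proves two classical estimates for Hecke $L$-functions. No result of \cite{WX23}, \cite{BFW21}, \cite{Wu22} or any other work on the cubic moment is assumed. Like our predecessors, we rely on the non-negativity of central values and on Deligne's theorem on weights.

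In Section \ref{sec:formula} we represent two factors of $L(\frac12,\pi)^3$ by a torus period cut off to a compact set, and the third by a long but finite sum of Hecke operators. The spectral expansion is then Parseval's identity for one compactly supported function. Nothing has to be regularized, and the continuous spectrum is never continued analytically.

Section \ref{sec:local} constructs the test functions. At a finite place we use a matrix coefficient of the newvector, so that only representations of finite groups occur and the classification of $\pi_\vp$ is not needed. Odd conductor exponents are settled by Cauchy--Schwarz. At a real place, one second derivative estimate replaces the inversion formula and the hypergeometric asymptotics of \cite{BFW21}.

Section \ref{sec:sum} bounds the one character sum that remains, for principal series and supercuspidals together. The proof uses no hypergeometric sheaves, monodromy groups or $\ell$-adic Fourier transform; compare \cite{WX23,HPY25}.

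Section \ref{sec:proof} concludes. The degenerate terms are never evaluated. Those that would grow with the cutoffs vanish by construction, and the others are estimated trivially.

\subsection{Sources of the ideas}
The relative trace formula for the diagonal torus goes back to Jacquet \cite{Ja86}. The observation that torus periods of a sum over matrices turn the cubic moment into a fourth moment is Wu's \cite{Wu22}, and Proposition \ref{prop:formula} is a truncated form of his identity. Truncated torus periods appear in Michel--Venkatesh \cite{MV10}. Truncated matrix coefficients of newvectors serve as test functions in \cite{Ma16,HPY24}, and the eigenvectors in \S\ref{sec:case4} include the minimal vectors of \cite{HNS19}. Our real test function imitates the non-archimedean ones of \cite{Ne19,BFW21}, in the spirit of analytic newvectors \cite{JN19}. The vanishing argument in Section \ref{sec:sum} follows a method of Deligne \cite[Sommes trig., \S1]{De77}.

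\section{Preliminaries on $L$-Functions}\label{sec:prelim}

\subsection{Notation}
The field $\bF$ is totally real of degree $r$. Implied constants may depend on $\bF$, on a small $\epsilon>0$ and on a large $A>0$. In upper bounds, exponents of size $O(\epsilon)$ are renamed $\epsilon$. All $L$-functions omit the archimedean factors, and a superscript $S$ removes the factors in $S$. The divisor function on ideals is $d(\cdot)$.

Let $G=\PGL_2$ and $\gp K_\vp=G(\vo_\vp)$. The groups $\gp K_\vp$ and $\vo_\vp^\times$ have volume one. Write
\[
a(y)=\sm y001,\qquad n(x)=\sm1x01,\qquad w=\sm01{-1}0,\qquad g=\sm{x_1}{x_2}{x_3}{x_4},
\]
and let $\gp A=\{a(y)\}$, $\gp N=\{n(x)\}$, $\gp N^-=w\gp Nw^{-1}$. For a function $h$ on a group, $h^*(g)=\overline{h(g^{-1})}$.

Let $\fX$ be the group of unitary Hecke characters, with the measure dual to $\mathrm d^\times y$. For a unitary character $\chi$ of $\R^\times$, define $x(\chi)$ by $\chi(y)=y^{ix(\chi)}$ for $y>0$. Poisson's formula states that
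\begin{equation}\label{eq:Poisson}
\sum_{t\in\bF^\times}\Psi(t)=\int_\fX\widehat\Psi(\chi)\ud\chi,\qquad\widehat\Psi(\chi)=\int_{\A^\times}\Psi(y)\chi(y)\ud^\times y,
\end{equation}
if $\Psi$ is continuous, $\Psi$ and $\widehat\Psi$ are integrable, and $\sum_t|\Psi(ty)|$ converges locally uniformly in $y$.

For a fractional ideal $\fb$ and positive numbers $B_v$, we have
\begin{equation}\label{eq:count}
\#\{x\in\fb-\{0\}:|x|_v\le B_v\text{ for all }v\mid\infty\}\ll\Nr(\fb)^{-1}\prod_{v\mid\infty}B_v,
\end{equation}
because a box of volume less than $\Nr(\fb)$ contains at most one point of $\fb$.

\subsection{Recall on $\GL_2$}
We use the spectral decomposition of $L^2(G(\bF)\backslash G(\A))$, the functional equation, and the following facts.

\smallskip\noindent(A) \emph{Newvectors} \cite{Ca73}. Let $\sigma$ be a generic irreducible representation of $G(\bF_\vp)$, and let $\gp K_0[\vp^m]\subset\gp K_\vp$ be defined by $x_3\in\vp^m$. The $\gp K_0[\vp^m]$-fixed subspace is zero for $m<\cond(\sigma)$, and is spanned by one vector, the newvector, for $m=\cond(\sigma)$. For larger $m$ it is spanned by the translates of the newvector by $a(\varpi^{-j})$, $0\le j\le m-\cond(\sigma)$, where $\varpi$ is a uniformizer.

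\smallskip\noindent(B) \emph{Central values}. Let $\sigma$ be automorphic. Its local components satisfy the Ramanujan bound with exponent $7/64$ \cite{BB11}; we need only $1/4$. We have
\[
0\le L(\tfrac12,\sigma)\ll\Cond(\sigma)^{1/4+\epsilon}.
\]
For cuspidal $\sigma$ the two inequalities are proved in \cite{Gu96} and \cite{Mol02}. The finite local factors at $\frac12$ are positive and $\asymp1$.

\smallskip\noindent(C) \emph{Zeta integrals and norms}. Let $\varphi\in\sigma$ be a smooth vector with Whittaker function $\prod_vW_v$ and Kirillov functions $K_v(y)=W_v(a(y))$. Suppose each $W_\vp$ is an $\gp A(\bF_\vp)$-translate of the standard newvector, whose Kirillov function equals $1$ on the outermost shell of its support. Let $\varphi_{\gp N}$ be the constant term. For some $c>0$ and all $s$ with large real part,
\begin{equation}\label{eq:Hecke}
\int_{\bF^\times\backslash\A^\times}(\varphi-\varphi_{\gp N})(a(y))|y|^s\ud^\times y=c^sL(\tfrac12+s,\sigma)\prod_{v\mid\infty}\int_{\R^\times}K_v(y)|y|^s\ud^\times y.
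\end{equation}
The Rankin--Selberg formula \cite[Lemma 2.2.3]{MV10} and the bound $L(1,\sigma,\mathrm{Ad})\ll\Cond(\sigma)^\epsilon$ \cite{Mol02} give
\begin{equation}\label{eq:norm}
\|\varphi\|^2\ll\Cond(\sigma)^\epsilon\Lambda(\sigma)\prod_{v\mid\infty}\int_{\R^\times}|K_v(y)|^2\ud^\times y.
\end{equation}
For cuspidal $\sigma$, the norm is Petersson's and $\Lambda(\sigma)=1$. For $\sigma=\pi(\eta)$ with $\eta^2\ne1$, the norm is that of the induced model and $\Lambda(\sigma)=|L(1,\eta^2)|^2$.

\subsection{Hecke $L$-functions}
The first lemma is the usual consequence of the large sieve (cf.\ \cite{Hux68}), and the second is a device of Heath-Brown \cite{HB78}.

\begin{lemma}\label{lem:fourth}
Let $\fq$ be an integral ideal, let $R_v\ge1$ for $v\mid\infty$, and put $R=\Nr(\fq)\prod_vR_v$. Let $\mathcal B$ be the set of $\chi\in\fX$ with conductor dividing $\fq$ and $|x(\chi_v)|\le R_v$ for all $v\mid\infty$. Then
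\[
\int_{\mathcal B}|L(\tfrac12+\epsilon,\chi)|^4\ud\chi\ll R^{1+O(\epsilon)}.
\]
\end{lemma}

\begin{proof}
Let $\Psi_\vp$ be the characteristic function of the units congruent to $1$ modulo $\fq$, scaled to have integral one. At a real place let $\Psi_v(t)=R_v\max(0,1-R_v|\log t|)$ for $t>0$, and $\Psi_v(t)=0$ for $t<0$. Then $\Psi=\prod_v\Psi_v\ll R$, while $\widehat\Psi\ge0$ everywhere and $\widehat\Psi\gg1$ on $\mathcal B$.

Let $c_\fm$ be supported on ideals coprime to $\fq$ of norm at most $M$. Insert $\widehat\Psi$, open the square and apply \eqref{eq:Poisson} to translates of $\Psi$. This gives
\begin{equation}\label{eq:sieve}
\int_{\mathcal B}\Big|\sum_\fm c_\fm\chi(\fm)\Big|^2\ud\chi
\ll R\sum_\fm|c_\fm|^2\,\#\{t\in1+\fq\fm^{-1}:|t-1|_v\ll R_v^{-1}\}
\ll(R+M)\sum_\fm|c_\fm|^2,
\end{equation}
where we used $2|c_\fm c_{\fm'}|\le|c_\fm|^2+|c_{\fm'}|^2$ and \eqref{eq:count}. In particular, $\mathcal B$ has measure $O(R)$.

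Now integrate $L(\frac12+\epsilon+z,\chi)^2\Cond(\chi)^ze^{z^2}/z$ along $\Re z=\pm1$, and apply the functional equation on the left line. A pole of $L$ contributes $O(1)$. Expand both Dirichlet series. Since $\Cond(\chi)\ll R$, moving the lines outwards shows that the terms with $\Nr(\fm)>R^{1+\epsilon}$ contribute $O(1)$. For the other terms move to $\Re z=\epsilon$ and $\Re z=-3\epsilon$. We obtain
\[
|L(\tfrac12+\epsilon,\chi)|^2\ll1+R^\epsilon\int_\R\Big|\sum_{\Nr(\fm)\le R^{1+\epsilon}}\frac{d(\fm)\chi(\fm)}{\Nr(\fm)^{1/2+2\epsilon+it}}\Big|e^{-|t|}\ud t.
\]
Square this, and apply \eqref{eq:sieve} with modulus $\fq'$ to the characters of each exact conductor $\fq'\mid\fq$.
\end{proof}

\begin{lemma}\label{lem:HB}
For $\eta\in\fX$ we have $L(\frac12,\eta)\ll\Cond(\eta)^\epsilon\big(1+\int_\R|L(\frac12+it,\eta)|e^{-|t|}\ud t\big)$.
\end{lemma}

\begin{proof}
Integrate $L(\frac12+z,\eta)e^{z^2}/z$ along $\Re z=\pm\epsilon$ and use the functional equation on the left line. This gives
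\[
L(\tfrac12,\eta)\ll\Cond(\eta)^\epsilon\int_\R|L(\tfrac12+\epsilon+iu,\eta)|e^{-u^2/2}\ud u.
\]
Integrating $L(\frac12+\epsilon+iu+z,\eta)e^{z^2}/z$ along $\Re z=-\epsilon$ and $\Re z=1$ bounds the $L$-value in the integrand by $O\big(1+\int_\R|L(\frac12+it,\eta)|e^{-(t-u)^2}\ud t\big)$.
\end{proof}

\section{Motohashi's Formula: A Truncated Version}\label{sec:formula}

Let $S$ be a finite set of places containing the real ones. In this section, ideals are integral and coprime to $S$. For $v\in S$ take $h_v\in\mathcal C_c^\infty(G(\bF_v))$, supported in $\gp K_v$ if $v$ is finite and in a fixed compact set if $v$ is real. Put
\[
f_v=h_v*h_v^*,\qquad f_S=\prod_{v\in S}f_v,\qquad\mathbf h=\prod_{v\in S}h_v\prod_{\vp\notin S}\id_{\gp K_\vp}.
\]
The functions
\[
\alpha=\frac{x_1x_4}{\det g},\qquad\beta=\frac{x_2x_3}{\det g}=\alpha-1,\qquad t=\frac\alpha\beta
\]
on $G$ are bi-invariant under $\gp A$. The \emph{dual weight} is
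\begin{equation}\label{eq:dual}
\widetilde f_v(\chi,s)=\int_{G(\bF_v)}f_v(g)\chi(t)|\alpha\beta|_v^{s-1}\ud g,\qquad\widetilde f_S=\prod_{v\in S}\widetilde f_v.
\end{equation}
If $|\chi|=|\cdot|^c$, it converges absolutely for $\Re s>|c|$.

We need two cutoffs. Fix a smooth real function $V_0$ on $[0,\infty)$, supported in $[0,1]$ and equal to $1$ near $0$, and put $V=(1+x\frac{\mathrm d}{\mathrm dx})^3V_0$. Its Mellin transform
\[
\widehat V(s)=\int_0^\infty V(x)x^{s-1}\ud x=(1-s)^3\widehat V_0(s)
\]
decays rapidly in vertical strips. Its only pole is at $0$, with residue $1$, and it has a \emph{triple zero at $1$}. Let $X$ be large and $Y=X^2$. Let $U(y)=U(1/y)\ge0$ be smooth, equal to $1$ on $[1/Y,Y]$ and supported in $[1/(2Y),2Y]$, with $(y\frac{\mathrm d}{\mathrm dy})^jU\ll_j1$.

Define a smooth compactly supported function $\Theta$ on $G(\bF)\backslash G(\A)$ by
\[
\overline{\Theta(g)}=\int_{\bF^\times\backslash\A^\times}U(|y|)\sum_{\gamma\in G(\bF)}\mathbf h(a(y)^{-1}\gamma g)\ud^\times y.
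\]
For an automorphic form $\varphi\in\sigma$, unfolding gives
\begin{equation}\label{eq:period}
\langle\varphi,\Theta\rangle=\int_{\bF^\times\backslash\A^\times}U(|y|)\,(\sigma(\mathbf h)\varphi)(a(y))\ud^\times y.
\end{equation}
Let $\mu$ be the spectral measure of $\Theta$. It is a positive measure of total mass $\|\Theta\|^2$. Its mass at a cuspidal or one-dimensional $\sigma$ is $\sum_\varphi|\langle\varphi,\Theta\rangle|^2$, summed over an orthonormal basis. On the representations $\pi(\eta)$, the same sum is its density with respect to a constant multiple of $\mathrm d\eta$.

Let $M(\fn)\subset G(\A^S)$ be the image of the integral matrices whose determinant generates $\fn$. Its characteristic function acts on the vectors of $\sigma$ unramified outside $S$ by a scalar $\Nr(\fn)^{1/2}\lambda_\sigma(\fn)$. Put
\[
D(\sigma)=\sum_\fn\frac{\lambda_\sigma(\fn)}{\Nr(\fn)^{1/2}}V\Big(\frac{\Nr(\fn)}X\Big),\qquad
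\mathbf f=f_S\otimes\sum_\fn\frac{\id_{M(\fn)}}{\Nr(\fn)}V\Big(\frac{\Nr(\fn)}X\Big).
\]
Call $\gamma\in G(\bF)$ \emph{singular} if one of its entries vanishes. Let $\fX^S\subset\fX$ consist of the characters unramified outside $S$.

\begin{proposition}\label{prop:formula}
Suppose that $\int_{\fX^S}|\widetilde f_S(\chi,s)|\ud\chi$ is finite and polynomially bounded on $\Re s=2$. If $X$ is large in terms of $\bF$, then
\[
\int D(\sigma)\ud\mu(\sigma)=\Mt_4+\Mt_{\rm sing},
\]
where
\begin{align*}
\Mt_4&=\frac{c_S}{\pi i}\int_{\fX^S}\int_{\Re s=2}\widehat V(2s-1)X^{2s-1}\widetilde f_S(\chi,s)L^S(s,\chi)^2L^S(s,\overline\chi)^2\ud s\ud\chi,\\
\Mt_{\rm sing}&=\iint_{(\bF^\times\backslash\A^\times)^2}U(|y_1|)U(|y_2|)\sum_{\gamma\ \mathrm{singular}}\mathbf f(a(y_1)^{-1}\gamma a(y_2))\ud^\times y_1\ud^\times y_2,
\end{align*}
and $c_S$ is a product over $v\in S$ of constants $c_v\asymp1$.
\end{proposition}

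\begin{proof}
Let $D$ also denote the Hecke operator with eigenvalues $D(\sigma)$. By Parseval's identity, the left side is $\langle D\Theta,\Theta\rangle$. This unfolds to the expression defining $\Mt_{\rm sing}$, with the sum extended to all of $G(\bF)$. We must show that the non-singular $\gamma$ contribute $\Mt_4$.

Suppose such a $\gamma$ gives a non-zero term. Then $a(y_1)^{-1}\gamma a(y_2)$ has a representative which is integral at the finite places and bounded at the real places, with $|\det|_\A\ge1/X$. Since $\alpha,\beta\in\bF^\times$, we have $|x_1x_4|_\A=|x_2x_3|_\A=|\det|_\A$. Hence $1/X\ll|x_i|_\A\ll1$ for each $i$. So $|y_1|=|x_4/x_2|_\A$ and $|y_2|=|x_3/x_4|_\A$ lie in $[1/Y,Y]$, and the cutoffs $U$ may be dropped.

Each matrix without zero entries is uniquely of the form $a(y_1)\gamma_ta(y_2)$ with $\gamma_t=\sm t111$ and $t\neq0,1$. In these coordinates, $c_v\ud g=|\alpha\beta|_v\ud^\times y_1\ud^\times y_2\ud^\times t$ with $c_v\asymp1$. The non-singular terms therefore unfold to a sum over $t\in\bF-\{0,1\}$ of orbital integrals. At $S$ the orbital integral is
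\[
O_S(t)=\iint f_S(a(y_1)\gamma_ta(y_2))\ud^\times y_1\ud^\times y_2.
\]
That of $\id_{M(\fn)}$ counts the possible valuations of the four entries. It equals $d(\fm_1)d(\fm_2)$ if $\fm_1=\alpha\fn$ and $\fm_2=\beta\fn$ are integral outside $S$, and vanishes otherwise. Every pair with $\fm_1=t\fm_2$ arises exactly once, from $\fn=(t-1)\fm_2$. Moreover, $\Nr(\fm_1\fm_2)=|\alpha\beta|_S\Nr(\fn)^2$. By Mellin inversion of $V$, the contribution is
\[
\frac1{\pi i}\int_{\Re s=2}\widehat V(2s-1)X^{2s-1}\sum_{t\in\bF^\times}\Psi_s(t)\ud s,
\]
where, for $t\in\A^\times$,
\[
\Psi_s(t)=O_S(t)|\alpha\beta|_S^s\prod_{\vp\notin S}\ \sum_{\substack{i,j\ge0\\i-j=\mathrm{ord}_\vp t}}\frac{(i+1)(j+1)}{\Nr(\vp)^{(i+j)s}}.
\]
Here $\alpha$ and $\beta=1/(t-1)$ are bounded on the support of $O_S$, so $\Psi_s$ extends continuously by zero across $t_v=1$ for $v\in S$.

The local orbital integrals are $O_{f_S}(1+|\log|t|_v|)$. Hence $\Psi_s(t)\ll_{f_S}\prod_v\min(|t|_v,|t|_v^{-1})^{3/2}$ on $\Re s=2$. This majorant is integrable. It is also summable over $\bF^\times$, since $O(B^2)$ elements satisfy $\prod_v\max(1,|t|_v)\le B$. Finally,
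\[
\widehat\Psi_s(\chi)=c_S\widetilde f_S(\chi,s)L^S(s,\chi)^2L^S(s,\overline\chi)^2
\]
on $\fX^S$, and $\widehat\Psi_s=0$ elsewhere. Now apply \eqref{eq:Poisson}.
\end{proof}

\section{Local Computations}\label{sec:local}

We work at one place and omit it from the notation. Thus $\pi$ is a local component of a representation as in Theorem \ref{MainBis}. Throughout, $\chi$ is unitary and $\frac12+\epsilon\le\Re s\le2$.

\subsection{The test function at a finite place}
Let $q=\Nr(\vp)$ and $1\le\cond(\pi)\le4$. Put $k=\lfloor\cond(\pi)/2\rfloor$ and $l=\lceil\cond(\pi)/2\rceil$. Let $\gp K(\vp^i)$ be the principal congruence subgroup, and let
\[
\gp K^{i,j}=\{g\in\gp K:x_2\in\vp^i,\ x_3\in\vp^j\},
\]
which is conjugate under $\gp A$ to $\gp K_0[\vp^{i+j}]$. By (A), the $\gp K^{k,l}$-fixed vectors of $\pi$ form a line, spanned by a translate $e$ of the unit newvector. Set
\[
J=\begin{cases}\gp K^{k,l},&\cond(\pi)=1\text{ or }q\text{ even},\\
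\gp K^{0,1},&\cond(\pi)=3\text{ and }q\text{ odd},\\
\gp K,&\cond(\pi)\in\{2,4\}\text{ and }q\text{ odd}.\end{cases}
\]
Let $\rho$ be the representation of $J$ generated by $e$. It is irreducible, because $e$ has a non-zero $\gp K^{k,l}$-fixed projection to each summand. Define
\[
h(g)=f(g)=\frac{\dim\rho}{\Vol(J)}\,\overline{\langle\pi(g)e,e\rangle}\,\id_J(g).
\]
Schur's relations give $f=h*h^*$, $\pi(h)e=e$ and $\|f\|_\infty=\|f\|_2^2=f(1)$.

\begin{lemma}\label{lem:finite}
The function $f$ has the following properties.
\begin{enumerate}
\item Let $\sigma$ be generic, unitary and irreducible, with $\sigma(f)\ne0$. Then $\cond(\sigma)\le\cond(\pi)$. If $q$ is odd and $\cond(\pi)\ge2$, then $\sigma$ is ramified.
\item We have $f(1)\ll q^l$.
\item The dual weight $\widetilde f(\chi,s)$ is zero for $\cond(\chi)>k$, and is always $O(q^{l-k})$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (1)]
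The image of $\sigma(f)$ is fixed by $\gp K^{k,l}$, which gives the first claim. If $q$ is odd and $\cond(\pi)\ge2$, then $J$ contains $\gp K^{k-1,l}$ and $\gp K^{k,l-1}$. These groups fix no non-zero vector of $\pi$, so
\begin{equation}\label{eq:new}
\id_{\gp K^{k-1,l}}*f=\id_{\gp K^{k,l-1}}*f=0.
\end{equation}
Thus the image of $\sigma(f)$ is orthogonal to the vectors fixed by either group. For unramified $\sigma$, such vectors span the $\gp K^{k,l}$-fixed space by (A).
\end{proof}

We prove (2) and (3) case by case. Up to a factor $\asymp1$,
\[
\widetilde f(\chi,s)=\int_{\GL_2(\vo)}f(g)\,\chi\Big(\frac{x_1x_4}{x_2x_3}\Big)|x_1x_2x_3x_4|^{s-1}\ud x_1\cdots\mathrm dx_4.
\]
So the vanishing in (3) holds as soon as
\begin{equation}\label{eq:inv}
f\text{ is unchanged when }x_1\text{ is multiplied by a unit congruent to $1$ modulo }\vp^k.
\end{equation}
Also $|x|^{s-1}$ is square integrable on $\vo$, so Cauchy--Schwarz gives
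\begin{equation}\label{eq:CS}
\widetilde f(\chi,s)\ll f(1)^{1/2}.
\end{equation}

\subsection{Case 1: $\cond(\pi)=1$, or $q$ even}
Here $f=\id_J/\Vol(J)$, and \eqref{eq:inv} is clear. We have $f(1)=q+1$ if $\cond(\pi)=1$, and $f(1)\ll1$ if $q$ is even. Now use \eqref{eq:CS}. From now on $q$ is odd.

\subsection{Case 2: $\cond(\pi)=2$}
The representation $\rho$ factors through $G(\F_q)$. This gives \eqref{eq:inv} and $f(1)\le q+1$.

Suppose first that $\chi$ is unramified. Average $\chi(t)|\alpha\beta|^{s-1}$ over the cosets of $\gp K(\vp)$. The result is
\[
\prod_{i=1}^4(1+b_i\id_{x_i\in\vp})=1+\sum_{i=1}^4b_i\id_{x_i\in\vp}+b_1b_4\id_{x_1,x_4\in\vp}+b_2b_3\id_{x_2,x_3\in\vp}
\]
with constants $b_i\ll q^{1/2}$. Each of the first five terms is left invariant under $\gp K^{0,1}$ or $\gp K^{1,0}$, and contributes zero by \eqref{eq:new}. The last two have size $O(q)$ and are supported on sets of volume $O(q^{-2})$. Hence $\widetilde f(\chi,s)\ll1$.

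Now suppose that $\cond(\chi)=1$. The cosets with an entry in $\vp$ contribute zero, as one sees by integrating over that entry. Since $e$ spans the $\gp A(\vo)$-fixed vectors of $\rho$, the average of $\tr\rho(ga)$ over $a\in\gp A(\vo)$ is $\langle\rho(g)e,e\rangle$. Therefore
\begin{equation}\label{eq:finitesum}
\widetilde f(\chi,s)=\frac{\dim\rho}{q^3-q}\sum_{\substack{g\in G(\F_q)\\x_1x_2x_3x_4\ne0}}\overline{\tr\rho(g)}\,\chi(t).
\end{equation}

The representation $\rho$ has a vector fixed by $\gp A(\F_q)$ and none fixed by a Borel subgroup. So it is cuspidal, an irreducible principal series, or the quadratic twist of the Steinberg representation. In the last case we add to $\tr\rho$ the quadratic character of $G(\F_q)$. This does not change the sum, and gives the character of a full principal series.

Put $j(z)=z+2+z^{-1}$. By the character table of $\GL_2(\F_q)$ \cite[\S6]{BH06}, we have $|\tr\rho(g)|\le2$ for $g\neq1$ and, if also $\tr g\ne0$,
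\[
\overline{\tr\rho(g)}=\pm\sum_{\substack{z\in\gp T(\F_q)\\j(z)=(\tr g)^2/\det g}}\theta(z).
\]
Here $\gp T(\F_q)$ is $\F_q^\times$ or the norm one subgroup of $\F_{q^2}^\times$, the sign depends only on $\gp T$, and $\theta$ is a non-trivial character.

The $O(q^2)$ elements of trace zero contribute $O(1)$ to \eqref{eq:finitesum}. For the others, normalize $x_4=1$ and write $x_1=y$. The equation $j(z)=(\tr g)^2/\det g$ becomes
\[
x_2x_3=y\,\frac{j(z)-j(y)}{j(z)},\qquad\text{so that}\qquad t=\frac{j(z)}{j(z)-j(y)}.
\]
Each non-zero value of $x_2x_3$ is taken $q-1$ times. Restoring the $O(q)$ terms with $y=-1$, we obtain $\widetilde f(\chi,s)\ll1+q^{-1}|\mathcal S(\theta,\chi)|$, where
\begin{equation}\label{eq:sum}
\mathcal S(\theta,\chi)=\sum_{z\in\gp T(\F_q)}\sum_{y\in\F_q^\times}\theta(z)\chi(j(z))\overline\chi(j(z)-j(y))
\end{equation}
and $\chi(0)=0$. Proposition \ref{prop:sum} below gives $\widetilde f(\chi,s)\ll1$.

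\subsection{Case 3: $\cond(\pi)=3$}
Let $J'\subset J$ be the subgroup of index $q-1$ defined by $x_1\equiv x_4\pmod\vp$. The map $g\mapsto(x_2/x_4,\,x_3/(\varpi x_4))$ is a homomorphism from $J'$ to $\F_q^2$. Its kernel $J''$ is normal in $J$ and lies in $\gp K^{1,2}$, so $\rho$ factors through $J/J''$. This gives \eqref{eq:inv}. Since $J/J''$ has an abelian subgroup of index $q-1$, we have $\dim\rho\le q-1$. Thus $f(1)\le q^2-1$, and \eqref{eq:CS} gives $\widetilde f(\chi,s)\ll q$.

\subsection{Case 4: $\cond(\pi)=4$}\label{sec:case4}
The representation $\rho$ is trivial on $\gp K(\vp^2)$, which gives \eqref{eq:inv}. It is not trivial on $\gp K(\vp)$, since $\gp K^{1,1}$ does not fix $e$. Fix a non-trivial character $\psi$ of $\vo/\vp$. Then $\rho$ contains a character $1+\varpi x\mapsto\psi(\tr\omega x)$ of $\gp K(\vp)$, where $\omega$ has trace zero and is non-zero modulo $\vp$. After conjugation we may take $\omega=\sm01\delta0$ with $\delta\in\vo$.

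The stabilizer of this character in $\gp K$ is $H=\vo[\omega]^\times\gp K(\vp)$. As $\vo[\omega]^\times$ is abelian, the corresponding eigenspace contains a unit vector $e'$ on which $H$ acts by a character $\theta$. Translates of $e'$ by distinct cosets of $H$ lie in distinct eigenspaces of $\gp K(\vp)$. Hence
\[
\langle\rho(g)e',e'\rangle=\theta(g)\id_H(g),\qquad f(1)=\dim\rho=[\gp K:H]\le q^2+q.
\]
Averaging over $\gp A(\vo)$ projects $\rho$ onto the line of $e$. Also $\gp A(\vo)\cap H=a(1+\vp)$, on which $\theta$ is trivial. It follows that $|\langle e',e\rangle|^2=1/(q-1)$. If $\delta\in\vp$, then $n(\vp)$ would fix $e'$ and hence $e$, so that $\gp K^{1,2}$ would fix $e$. Therefore $\delta$ is a unit. Averaging the matrix coefficient of $e'$ on both sides gives
\[
\widetilde f(\chi,s)=(q-1)\dim\rho\int_H\overline{\theta(g)}\,\chi(t)|\alpha\beta|^{s-1}\ud g.
\]
We must bound the integral by $O(q^{-3})$ when $\cond(\chi)\le2$. Write $\chi(1+\varpi x)=\psi(bx)$ with $b\in\F_q$. The cosets of $\gp K(\vp)$ in $H$ have volume $\asymp q^{-3}$. They are represented by $1$, $\omega$ and $1+u\omega$ with $u\in\F_q^\times$ and $\delta u^2\ne1$.

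On the coset of $1+u\omega$, replace $g$ by $g(1+\varpi x\omega)$ with $x\in\vo$. This multiplies $\theta(g)$ by $\psi(2\delta x)$, and $t$ by $1+2\varpi x(\delta u-u^{-1})$ modulo $\vp^2$. So the coset contributes zero unless
\[
b(\delta u-u^{-1})=\delta\quad\text{in }\F_q,
\]
and this equation has at most two solutions $u$.

On the coset of $1$, normalize $x_4=1$, so that $\theta(g)=\psi((\delta x_2+x_3)/\varpi)$. The integral over $x_1\in1+\vp$ is $O(q^{-1})$. Those over $x_2$ and $x_3$ have the form
\[
\int_\vp\psi(cx/\varpi)\overline\chi(x)|x|^{s-1}\ud x\ll q^{-1}\qquad(c\in\vo^\times).
\]
Here we used the bound for a Gauss sum on $\vp-\vp^2$ and the trivial bound on $\vp^2$. The coset of $\omega$ is treated in the same way, since $t(\omega g)=1/t(g)$. This completes the proof of Lemma \ref{lem:finite}. \qed

\subsection{The test function at a real place}
Now $\pi=I(\xi)$ is the principal series induced from $(\xi,\xi^{-1})$, where $\xi=|\cdot|^\nu$ or $\mathrm{sgn}\,|\cdot|^\nu$, and $\nu\in i\R\cup[-\frac14,\frac14]$. Put $\tau=\Im\nu$ and $T=1+|\tau|$, so that $\Cond(\pi)\asymp T^2$.

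We view the enveloping algebra as distributions supported at the identity. Let
\[
\mathsf E=\sm0100,\quad\mathsf F=\sm0010,\quad\mathsf H=\sm100{-1},\quad
\Omega=-\tfrac14\mathsf H^2-\tfrac12(\mathsf{EF}+\mathsf{FE}),\quad\mathsf Z=(\mathsf{EF})(\mathsf{FE}).
\]
The Casimir element $\Omega$ acts on $\pi$ by $\frac14-\nu^2\asymp T^2$. The two factors of $\mathsf Z$ are $-\Omega-\frac14\mathsf H^2\pm\frac12\mathsf H$. Hence they commute, and
\begin{equation}\label{eq:Z}
\mathsf Z\equiv\Omega^2\pmod{\mathsf H\,\mathbb C[\mathsf H,\Omega]}.
\end{equation}

Let $P=\{x_1+x_2=x_3+x_4\}$ be the stabilizer of $1\in\mathbb P^1(\R)$. Multiplication embeds $\gp A(\R)\times P$ as an open subset of $G(\R)$. Near the identity define
\[
\Phi(g)=\log\frac{\det g}{(x_1+x_2)(x_3+x_4)}.
\]
This function is left $\gp A$-invariant and restricts to a homomorphism on $P$. Fix probability measures $\kappa$ on $\gp A(\R)$ and $m_0$ on $P$, with smooth densities supported sufficiently near the identity. Put
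\[
m=e^{i\tau\Phi}m_0,\qquad h=T^{-7/2}\,\mathsf Z*\kappa*m,\qquad f=h*h^*.
\]

\begin{lemma}\label{lem:real}
These functions have the following properties.
\begin{enumerate}
\item For $j\ge0$ we have $(\Omega-\tau^2)^j*h\ll_jT^{j+1/2}$. In particular, $\|f\|_\infty\ll T$.
\item For all $g$ we have $\int_{\gp N(\R)}h(ng)\ud n=\int_{\gp N^-(\R)}h(ng)\ud n=0$.
\item Let $\sigma=\pi$ or, if $\nu\in i\R$, let $\sigma=I(\xi|\cdot|^{iu})$ with $|u|\le1$. There is a smooth vector $e\in\sigma$ of Kirillov norm $O(1)$ such that the Kirillov function $K$ of $\sigma(h)e$ satisfies $|\int K(y)\ud^\times y|\gg1$. The Kirillov functions of $\sigma(h)e$ and $\sigma(w)\sigma(h)e$ are $O(T^2(1+|y|/T)^{-A})$.
\item We have $\widetilde f(\chi,s)\ll|s|^{O(1)}(1+|x(\chi)|/T)^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\phi$ an \emph{amplitude} if it is supported in a small fixed neighbourhood of the identity and each of its derivatives is bounded independently of $\pi$. Both $\kappa*m$ and $\kappa*m*m^*$ have the form $e^{i\tau\Phi}\phi$ with $\phi$ an amplitude. Applying an element of the Lie algebra and dividing by $T$ preserves this form.

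(1) The left derivatives of $\Phi$ along $\mathsf H$, $\mathsf E$, $\mathsf F$ are
\[
0,\qquad-\frac{x_3+x_4}{x_1+x_2},\qquad-\frac{x_1+x_2}{x_3+x_4}.
\]
The last two have product $1$. So $T^{-1}(\Omega-\tau^2)$ also preserves the above form.

(2) Since $\mathsf Z=\mathsf{EFFE}=\mathsf{FEEF}$, the function $h$ is a left derivative of a compactly supported function along $\gp N$, and also along $\gp N^-$.

(3) Write $\sigma=I(\xi')$, and realize it on functions on $\R$ by
\[
(\sigma(g^{-1})\varphi)(x)=\xi'(g'(x))|g'(x)|^{1/2}\varphi(gx),
\]
where $g$ acts as a fractional linear map with derivative $g'$. The Kirillov function of $\varphi\in\mathcal C_c^\infty(\R)$ is $\xi'(y)^{-1}|y|^{1/2}\widehat\varphi(y)$, where $\widehat\varphi$ is the Fourier transform. By Tate's local functional equation, its integral is a gamma factor of size $\asymp1$ times
\[
\ell(\varphi)=\int_\R\varphi(x)\xi'(x)|x|^{-1/2}\ud x.
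\]
Take $e(x)=T^{1/2}\varphi_0(T(x-1))$, with $\varphi_0\ge0$ a fixed bump function supported very near $0$. Its Kirillov norm is $O(1)$: this is Plancherel's formula if $\nu\in i\R$, and otherwise $T=1$. A change of variables gives
\[
\ell(\sigma(g)e)=\int_\R e(x)\,(\xi'|\cdot|^{-1/2})\Big(\frac{(x_1x+x_2)(x_3x+x_4)}{\det g}\Big)\ud x.
\]
At $x=1$ the argument of the character is $e^{-\Phi(g)}$. So after multiplication by $e^{i\tau\Phi(g)}$, the integrand has phase $O(T|x-1|+|\Phi(g)|)$. This is less than $1$ in absolute value when the supports are small. Hence $\Re\,\ell(\sigma(\kappa*m)e)\gg T^{-1/2}$. Since $\ell$ is $\gp A$-invariant, \eqref{eq:Z} shows that inserting $\mathsf Z$ multiplies this value by the square of the Casimir eigenvalue, which is $\asymp T^4$. Thus $|\ell(\sigma(h)e)|\gg1$.

The functions $\sigma(h)e$ and $\sigma(w)\sigma(h)e$ are supported near $1$ and $-1$, and their $j$th derivatives are $O_j(T^{j+1})$. This gives the last assertion.

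(4) The dual weight is an $\gp A$-bi-invariant distribution applied to $f=T^{-7}\mathsf Z*\kappa*m*m^**\kappa^**\mathsf Z$. By \eqref{eq:Z} we may replace $f$ by $T^{-7}\Omega^4*\kappa*m*m^*$, which is $Te^{i\tau\Phi}$ times an amplitude. Use the coordinates $g=a(y)\sm1{u_1}{u_2}1$ and integrate over $y$. Then
\begin{equation}\label{eq:realdual}
\widetilde f(\chi,s)=T\iint\phi(u_1,u_2)e^{i\tau\Phi}\,\overline\chi(u_1u_2)|u_1u_2|^s\ud^\times u_1\ud^\times u_2,\qquad
\Phi=\log\frac{1-u_1u_2}{(1+u_1)(1+u_2)}.
\end{equation}
Here $\phi$ is supported near $0$, and each of its derivatives is bounded by a power of $|s|$. We suppress such powers.

Apply a smooth dyadic partition of unity. Consider the piece where $|u_i|\in[B_i/2,2B_i]$ and the signs are fixed, with $B_1\ge B_2$ by symmetry. We claim that it contributes
\begin{equation}\label{eq:piece}
\ll T\,(B_1B_2)^{\Re s}\,(TB_1)^{-1}\ll(B_1B_2)^\epsilon.
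\end{equation}
This is trivial if $|\tau|\le1$. Otherwise, work in the variables $\log|u_i|$, with derivatives $D_i=u_i\partial/\partial u_i$. In these variables $\chi$ and $\Im s$ give a linear phase, which $D_1-D_2$ annihilates. All derivatives of $\Phi/B_1$ are bounded, and
\[
(D_1-D_2)\Phi=\frac{u_2-u_1}{(1+u_1)(1+u_2)},\qquad\det(D_iD_j\Phi)=u_1u_2(1+O(B_1)).
\]
If $B_2\le B_1/8$, one integration by parts along $D_1-D_2$ proves \eqref{eq:piece}.

If $B_2>B_1/8$, the Hessian determinant of $\Phi/B_1$ is $\gg1$ in absolute value, and \eqref{eq:piece} is the second derivative estimate in two variables. To see that it is uniform in the linear phase, split the support into $O(1)$ pieces on which $|\nabla\Phi(x+z)-\nabla\Phi(x)|\gg B_1|z|$. Square the modulus of the oscillatory integral and integrate by parts three times in $x$. The result is
\[
\ll\int_{\R^2}(1+TB_1|z|)^{-3}\ud z\ll(TB_1)^{-2}.
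\]

Summing \eqref{eq:piece} gives $\widetilde f(\chi,s)\ll1$. Finally, integrating by parts twice with $D_1$ turns \eqref{eq:realdual} into $T^2(s-ix(\chi))^{-2}$ times an expression of the same form. This gives the decay in $x(\chi)$.
\end{proof}

\section{Bound for the Double Character Sum}\label{sec:sum}

\subsection{Statement}
\begin{proposition}\label{prop:sum}
Let $q$ be odd and let $\theta,\chi$ be non-trivial. Then the sum \eqref{eq:sum} satisfies $|\mathcal S(\theta,\chi)|\le3q$.
\end{proposition}

We use the following general facts. Cohomology is taken over $\overline\F_q$. Let $\mathcal L$ be a lisse $\ell$-adic sheaf of rank one, of finite order prime to $q$, on a smooth surface $\mathcal X$ over $\F_q$.
\begin{itemize}
\item[(i)] The sum of its traces over $\mathcal X(\F_q)$ is the alternating trace of Frobenius on the groups $H_c^i(\mathcal X,\mathcal L)$ \cite[Sommes trig., \S1]{De77}. The eigenvalues on $H_c^i$ have modulus at most $q^{i/2}$ \cite[3.3.1]{De80}.
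\item[(ii)] The Euler characteristic with compact supports of $\mathcal L$ equals that of $\mathcal X$ \cite{Il81}.
\item[(iii)] A constructible sheaf on an affine surface has no cohomology in degrees above $2$ \cite[XIV, 3.2]{SGA4}. If $\mathcal X$ is affine, duality then gives $H_c^i(\mathcal X,\mathcal L)=0$ for $i<2$.
\end{itemize}

\subsection{Proof of Proposition \ref{prop:sum}}
Let $\mathcal Y=\gp T\times\mathbb G_m$. Over $\overline\F_q$ this is $\mathbb G_m^2$ with coordinates $(z,y)$. Let $\mathcal X\subset\mathcal Y$ be the affine open set where $j(z)\ne0$ and $j(z)\ne j(y)$. On it,
\[
t=\frac{j(z)}{j(z)-j(y)}=\frac{y(z+1)^2}{(z-y)(zy-1)}.
\]
The summand in \eqref{eq:sum} is the trace function of $\mathcal L=\mathcal L_\theta(z)\otimes\mathcal L_\chi(t)$ on $\mathcal X$, where both factors come from Lang torsors. Geometrically, $\mathcal L_\theta$ is a non-trivial Kummer sheaf, whether or not $\gp T$ is split.

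The complement $\mathcal Y-\mathcal X$ consists of the curves $z=-1$, $z=y$ and $zy=1$, each isomorphic to $\mathbb G_m$. All three pass through $(-1,-1)$, the last two pass through $(1,1)$, and there are no other intersections. So $\mathcal X$ has Euler characteristic $3$. By (i)--(iii), it remains to prove that $H^i_c(\mathcal X,\mathcal L)=0$ for $i>2$.

Let $\overline{\mathcal Y}$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at the four points of $\{0,\infty\}^2$. The boundary $\overline{\mathcal Y}-\mathcal Y$ has eight components. The closures of the three curves meet it transversally, at distinct smooth points. Along $y=0$ and $y=\infty$, the function $t$ has order $1$ and $z$ has order $0$. Along $z=0$, $z=\infty$ and the four exceptional curves, $t$ has order $0$ and $z$ has order $\pm1$. Hence \emph{$\mathcal L$ has non-trivial monodromy along every boundary component.}

Let $\mathcal G$ be the extension of $\mathcal L$ by zero to $\mathcal Y$, and let $\iota:\mathcal Y\to\overline{\mathcal Y}$ be the inclusion. Near a boundary point, choose \'etale coordinates in which $\overline{\mathcal Y}-\mathcal X$ lies in the coordinate axes. Then $z$ and $t$ are monomials up to units, so $R\iota_*\mathcal G$ is locally an external product, by the K\"unneth formula. One factor is the derived direct image of a non-trivial Kummer sheaf under $\mathbb G_m\to\mathbb A^1$, and has zero stalk at the origin. Therefore $R\iota_*\mathcal G=\iota_!\mathcal G$, and
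\[
H_c^i(\mathcal X,\mathcal L)=H_c^i(\mathcal Y,\mathcal G)=H^i(\mathcal Y,\mathcal G).
\]
The last group vanishes for $i>2$ by (iii). \qed

\section{Proof of Theorems \ref{Main} and \ref{MainBis}}\label{sec:proof}

\subsection{Choice of test functions}
Let $\pi$ be as in Theorem \ref{MainBis}. Let $S$ consist of the real places and the places where $\pi$ ramifies. Take $h_v$, $\tau_v$, $T_v$, $k_\vp$ and $l_\vp$ from Section \ref{sec:local}, and put
\[
Q=\prod_{v\mid\infty}T_v\prod_{\vp\in S}\Nr(\vp)^{l_\vp}\asymp\Cond_1(\pi)^{1/2}\Cond_3(\pi)^{1/6}\Cond(\pi)^{1/2},\qquad X=Q^{10}.
\]
We must prove that $L(\frac12,\pi)\ll Q^{1/3+\epsilon}$. A product of bounded factors over $S$ is $O(Q^\epsilon)$. So Lemmas \ref{lem:finite} and \ref{lem:real} give
\begin{equation}\label{eq:sup}
\|f_S\|_\infty\ll Q^{1+\epsilon}.
\end{equation}
They also verify the hypothesis of Proposition \ref{prop:formula}.

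We may assume that $Q$ is large and that one of the following holds:
\begin{itemize}
\item[(a)] $\cond(\pi_\vp)\ge2$ for some $\vp\nmid2$;
\item[(b)] $T_v\ge Q^{1/(3r)}$ for some real place $v$.
\end{itemize}
Indeed, if both fail then $\Cond(\pi)\asymp Q\prod_vT_v\le Q^{4/3}$, and the convexity bound suffices.

\subsection{Bounding the cubic moment}
Let $\Omega_v(\sigma)$ be the Casimir eigenvalue of $\sigma_v$. Let $\mathcal F$ be the set of automorphic representations $\sigma$ with $\sigma(\mathbf h)\ne0$ and
\[
|\Omega_v(\sigma)-\tau_v^2|\le Q^{1/(4r)}T_v\qquad\text{for all }v\mid\infty.
\]

\begin{lemma}\label{lem:positive}
We have $\int_{\mathcal F}L^S(\frac12,\sigma)\ud\mu(\sigma)=\Mt_4+\Mt_{\rm sing}+O(1)$.
\end{lemma}

\begin{proof}
The support of $\mathbf h$ lies in a compact set independent of $\pi$. So the sum defining $\Theta$ has at most $Y^{O(1)}$ non-zero terms. By Lemma \ref{lem:real}(1),
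\[
\int|\Omega_v(\sigma)-\tau_v^2|^{2j}\ud\mu(\sigma)=\|(\Omega_v-\tau_v^2)^j\Theta\|^2\ll_jT_v^{2j}Q^{O(1)}\qquad(j\ge0),
\]
with the exponent of $Q$ independent of $j$. The one-dimensional representations have mass zero, by Lemma \ref{lem:real}(2). Thus $\mu$ has total mass at most $Q^{O(1)}$, and mass $O(Q^{-A})$ outside $\mathcal F$. Since $D(\sigma)\ll X$ by (B), it suffices to show that
\[
D(\sigma)=\frac1{2\pi i}\int_{\Re s=2}L^S(\tfrac12+s,\sigma)\widehat V(s)X^s\ud s
\]
equals $L^S(\frac12,\sigma)+O(Q^{-A})$ for $\sigma\in\mathcal F$.

For such $\sigma$ we have $\Cond(\sigma)\ll Q^3$, by Lemma \ref{lem:finite}(1). Move to $\Re s=-A$. There the functional equation gives $L^S(\frac12+s,\sigma)\ll Q^{5A+\epsilon}|s|^{O(A)}$, so the new integral is $O(Q^{-A})$. The pole at $0$ gives the main term.

Further poles occur only if $\sigma=\pi(|\cdot|^{iu})$, at $s=\frac12\pm iu$. In case (a), no such $\sigma$ lies in $\mathcal F$, by Lemma \ref{lem:finite}(1). In case (b), membership of $\mathcal F$ forces $|u|\gg Q^{1/(3r)}$. The residues are then $O(Q^{-A})$, by the decay of $\widehat V$.
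\end{proof}

If $\pi=\pi(\eta)$, write $\pi_u=\pi(\eta|\cdot|^{iu})$.

\begin{lemma}\label{lem:lower}
Let $\sigma=\pi$ if $\pi$ is cuspidal. Otherwise let $\sigma=\pi_u$, with $|u|\le1$ and $\eta^2|\cdot|^{2iu}\ne1$. Then $\sigma\in\mathcal F$, and some $\varphi\in\sigma$ satisfies
\[
\|\varphi\|^2\ll Q^\epsilon\Lambda(\sigma),\qquad L(\tfrac12,\sigma)\ll|\langle\varphi,\Theta\rangle|+Q^{-A}.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the pure tensor whose real components are given by Lemma \ref{lem:real}(3), and whose finite components are the translated newvectors of Section \ref{sec:local}, spherical outside $S$. Normalize the latter as in (C). They are fixed by the $h_\vp$. This remains true for $\pi_u$, since its restriction to $\gp K_\vp$ does not depend on $u$. So $\varphi'=\sigma(\mathbf h)\varphi$ is non-zero. Also $\Omega_v(\sigma)-\tau_v^2\ll T_v$, so $\sigma\in\mathcal F$. The bound for $\|\varphi\|$ is \eqref{eq:norm}.

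By Lemma \ref{lem:real}(2), the constant term of $\varphi'$ vanishes at $a(y)$ and at $a(y)w$. In the Fourier expansions at these points, the finite part of the Whittaker function is bounded, and its support is restricted by invariance under the groups $n(\vp^{l_\vp})$. Lemma \ref{lem:real}(3) and a dyadic application of \eqref{eq:count} give
\[
\varphi'(a(y)),\ \varphi'(a(y)w)\ll Q^2(Q/|y|)^A\qquad(|y|\ge Q).
\]
As $\varphi'(a(y)w)=\varphi'(a(1/y))$, the integral \eqref{eq:Hecke} for $\varphi'$ converges for all $s$. Its value at $s=0$ differs from \eqref{eq:period} by $O(Q^{-A})$. By Lemma \ref{lem:real}(3), that value has modulus $\gg L(\frac12,\sigma)$.
\end{proof}

In the last two subsections we prove that
\begin{equation}\label{eq:goal}
\Mt_4,\ \Mt_{\rm sing}\ll Q^{1+\epsilon}.
\end{equation}
Assume this for now. By (B), the integrand in Lemma \ref{lem:positive} is non-negative and $\gg Q^{-\epsilon}L(\frac12,\sigma)$. If $\pi$ is cuspidal, we may suppose that $L(\frac12,\pi)\ge1$. Then Lemma \ref{lem:lower} gives $\mu(\{\pi\})\gg Q^{-\epsilon}L(\frac12,\pi)^2$, and so $L(\frac12,\pi)^3\ll Q^{1+\epsilon}$, as required.

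If $\pi=\pi(\eta)$, let $E$ be the set of $u\in[-1,1]$ with $|L(\frac12+iu,\eta)|\ge1$. The same argument gives
\[
\int_E\frac{|L(\frac12+iu,\eta)|^6}{|L(1+2iu,\eta^2)|^2}\ud u\ll Q^{1+\epsilon}.
\]
On $[-1,1]$ we have $L(1+2iu,\eta^2)\ll Q^\epsilon(1+|u-u_0|^{-1})$ for some real $u_0$. Since $|u-u_0|^{-2/5}$ is locally integrable, H\"older's inequality yields
\[
\int_{-1}^1|L(\tfrac12+iu,\eta)|\ud u\ll Q^{1/6+\epsilon}.
\]
In the cases excluded at the outset, this bound holds by convexity. We may therefore apply it to $\eta|\cdot|^{im}$ for each integer $m$, which replaces $Q$ by $O(Q(1+|m|)^r)$. Lemma \ref{lem:HB} then gives $L(\frac12,\pi)=|L(\frac12,\eta)|^2\ll Q^{1/3+\epsilon}$.

\subsection{Bounding the fourth moment}
In $\Mt_4$, move the inner integral to $\Re s=\frac12+\epsilon$. The residues are treated in \S\ref{sec:degenerate}. On the new line, $\widetilde f_S(\chi,s)$ vanishes unless the conductor of $\chi$ divides $\fq=\prod_\vp\vp^{k_\vp}$, and
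\[
\widetilde f_S(\chi,s)\ll Q^\epsilon|s|^{O(1)}\prod_{\vp\in S}\Nr(\vp)^{l_\vp-k_\vp}\prod_{v\mid\infty}\Big(1+\frac{|x(\chi_v)|}{T_v}\Big)^{-2}.
\]
The product of $L$-functions is $\ll Q^\epsilon(|L(s,\chi)|^4+|L(s,\overline\chi)|^4)$. Split the characters into the ranges $1+|x(\chi_v)|/T_v\asymp2^{j_v}$, and apply Lemma \ref{lem:fourth} with $R_v\asymp2^{j_v}T_v|s|$. The sums over the $j_v$ converge, and $\widehat V$ absorbs the powers of $|s|$. The total is
\[
\ll Q^\epsilon\Nr(\fq)\prod_{\vp\in S}\Nr(\vp)^{l_\vp-k_\vp}\prod_{v\mid\infty}T_v=Q^{1+\epsilon}.
\]

\subsection{Estimates for degenerate terms}\label{sec:degenerate}
Apart from the supports, the only properties of the test functions used here are \eqref{eq:sup} and Lemma \ref{lem:real}(2).

\smallskip\noindent(I) \emph{Residues in $\Mt_4$.}
They occur for $\chi=|\cdot|^z$ with $z\in i\R$, at $s=1\mp z$. By symmetry we consider only
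\[
\mathcal R(z)=\operatorname*{Res}_{s=1-z}\widehat V(2s-1)X^{2s-1}\widetilde f_S(|\cdot|^z,s)\,\zeta_\bF^S(s+z)^2\zeta_\bF^S(s-z)^2.
\]
The function
\[
\widetilde f_S(|\cdot|^z,s)=\int f_S(g)|\alpha|_S^{s+z-1}|\beta|_S^{s-z-1}\ud g
\]
is holomorphic for $\Re(s\pm z)>0$. By \eqref{eq:sup}, it is $O(Q^{1+\epsilon})$ when $\epsilon\le\Re(s\pm z)\le2$.

At $s=1-z$, both $2s-1$ and $s-z$ equal $1-2z$. So the triple zero of $\widehat V$ at $1$ cancels the pole that $\mathcal R$ would otherwise have at $z=0$. Hence $\mathcal R$ is holomorphic and rapidly decaying in $0\le\Re z<\frac12$. Move the integral over $z$ to $\Re z=\frac12-\epsilon$, and compute the residue on a circle of radius $\epsilon/2$. There $X^{2s-1}\ll X^{3\epsilon}$, and the contribution is $O(Q^{1+\epsilon})$.

\smallskip\noindent(II) \emph{Singular matrices.}
They form six double cosets of $\gp A(\bF)$, represented by
\[
1,\quad w,\quad n(1),\quad wn(1),\quad n(1)w,\quad wn(1)w.
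\]
By Lemma \ref{lem:real}(2), for every $g$,
\begin{equation}\label{eq:cusp}
\int_{\gp N(\bF_S)}f_S(ng)\ud n=\int_{\gp N^-(\bF_S)}f_S(ng)\ud n=0.
\end{equation}
Translating $\mathbf f$ by $w$ on either side preserves \eqref{eq:sup}, \eqref{eq:cusp} and the factor outside $S$. Since $U(y)=U(1/y)$, it is enough to treat the cosets of $1$ and $n(1)$.

Outside $S$, the matrix $n(b)a(z)$ lies in $M(\fn)$ exactly when $(z)=\fd_1\fd_2^{-1}$ with $\fd_1\fd_2=\fn$, and $b\fd_2$ is integral. Taking $b=0$, we see that the coset of $1$ contributes
\[
\ll\log Y\int_{\A^\times}|\mathbf f(a(z))|\ud^\times z\ll Q^{1+\epsilon}\sum_{\Nr(\fn)\le X}\frac{d(\fn)}{\Nr(\fn)}\ll Q^{1+\epsilon}.
\]
The contribution of the coset of $n(1)$ unfolds to
\[
\iint_{(\A^\times)^2}\mathbf f(n(b)a(z))\,U(1/|b|)\,U(|z/b|)\ud^\times b\ud^\times z.
\]
Writing $\fb=b\fd_2$ outside $S$, this becomes
\begin{equation}\label{eq:unip}
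\sum_{\fd_1,\fd_2}\frac{V(\Nr(\fd_1\fd_2)/X)}{\Nr(\fd_1\fd_2)}\iint_{(\bF_S^\times)^2}f_S(n(b)a(z))\sum_\fb U_1\Big(\frac{\Nr(\fb)}{|b|_S}\Big)\ud^\times b\ud^\times z,
\end{equation}
where $U_1(x)=U(x/\Nr(\fd_2))\,U(x|z|_S/\Nr(\fd_1))$.

The function $U_1$ is supported in $x\le2XY$, and its derivatives in $\log x$ are bounded. Apply Mellin inversion and move past the pole of $\zeta_\bF^S$ to the line $\Re s=\epsilon$. This gives
\[
\sum_\fb U_1\Big(\frac{\Nr(\fb)}{|b|_S}\Big)=c\,|b|_S+O(Q^\epsilon|b|_S^\epsilon),
\]
with $c$ independent of $b$. The first term contributes zero to \eqref{eq:unip} by \eqref{eq:cusp}, because $|b|_S\ud^\times b$ is an additive Haar measure. On the support of $f_S$, the variable $z$ lies in a compact set and $b$ is bounded. So the second term contributes $O(Q^{1+\epsilon})$ by \eqref{eq:sup}.

This proves \eqref{eq:goal}, and with it Theorems \ref{MainBis} and \ref{Main}. \qed

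\end{document}
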